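\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\dN}{{\mathbb N}}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Short Proof that Closed Monovex Sets Are Contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of $\dR^n$ is called \emph{monovex} when any two of its points can be joined, without leaving the set,
by a path along which every coordinate is monotone.
Buhovsky, Solan, and Solan showed that a nonempty closed monovex set is contractible, and is even a retract of $\dR^n$.
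We give a short proof of both statements, whose only tool is a partition of unity.
\end{abstract}

\section{Introduction}

Monovexity is a weakening of convexity, in which line segments are replaced by paths that are monotone in every coordinate.
The term is due to Buhovsky, Solan, and Solan (2018), henceforth BSS.%
\footnote{Statements of BSS and of Alimov (2014) are numbered as in the arXiv versions.}
Their motivation came from stochastic games:
once closed monovex sets are known to be contractible,
the fixed-point theorem of Eilenberg and Montgomery (1946) can be applied to set-valued functions with such values.
This contractibility is the main result of BSS, who gave two proofs of it.

The same sets appear in approximation theory, as the monotone path-connected subsets of $\dR^n$ with the maximum norm.
Brown (1988) proved that closed M-connected sets in finite dimension, a class that includes them, are $k$-connected for every $k$.
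Alimov (2014, Theorem 1) deduced contractibility from Brown's theorem and a characterization of absolute retracts.
Tsar'kov (2017, 2018) obtained continuous near-best approximation maps, and thus retractions,
for related classes of sets in Banach spaces.

The purpose of this note is to give a direct and elementary proof.
It consists of one lemma, a few lines long, followed by an intersection of nested sets.

\section{Definition and Main Result}

\begin{definition}
A continuous path $\gamma : [0,1] \to \dR^n$ is \emph{monotone} if each of its coordinates $\gamma_i$ is nondecreasing or nonincreasing.
A set $A \subseteq \dR^n$ is \emph{monovex} if any two points of $A$ are the endpoints of a monotone path contained in $A$.
\end{definition}

We need only two properties of a monovex set $A$. Intervals may be unbounded.
\begin{enumerate}
\item[(P1)] For every $i$, the set $\{a_i \colon a \in A\}$ is an interval.
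\item[(P2)] The intersection of $A$ with a product of intervals is monovex.
\end{enumerate}
The first holds because $A$ is path-connected.
The second holds because a monotone path whose endpoints lie in a product of intervals stays in that product.

By (P1), one can take averages in a monovex set, provided one looks at a single coordinate.

\begin{example}
The union $A$ of the segments $[(0,1),(1,1)]$ and $[(1,1),(1,0)]$ is monovex.
The average $(\tfrac12,\tfrac12)$ of $(0,1)$ and $(1,0)$ is far from $A$.
Yet it shares its first coordinate with one point of $A$, and its second coordinate with another.
\end{example}

We prove the following result (BSS, Theorem 2.7). The set is not assumed to be bounded.

\begin{theorem}
\label{theorem:closed}
If $A \subseteq \dR^n$ is nonempty, closed, and monovex, then $A$ is contractible.
\end{theorem}

Closedness cannot simply be omitted (BSS, Example 2.5).
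For open monovex sets BSS give a separate short induction, which we do not revisit.

To prove the theorem, we attach to each $x \notin A$ the points of $A$ that are nearly closest to $x$.
We then repeatedly cut this set down to a thin slab around an average of one of its coordinates,
until in the limit a single point is left.
This point depends continuously on $x$.

The argument combines familiar ideas.
Building a selection by successive shrinking goes back to Michael (1956),
the averaging step is the one used by Browder (1968),
and the way in which continuity is obtained at points of $A$ is that of Dugundji (1951).
Treating the coordinates one at a time is an idea found in BSS (Proposition 3.1 and Lemma 3.5).

The closest earlier argument is the second proof of BSS, which also constructs a retraction.
It uses set-valued functions with an open graph, whose values must in general stick out of $A$.
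It therefore has to show that thickening preserves monovexity, to approximate a closed graph by an open one,
and to iterate the resulting selection in order to return to $A$.
We ask only that each individual point belong to $F(x)$ for an open set of $x$'s.
This lets all our sets remain inside $A$, and those three steps disappear.

BSS ask whether the contraction can be chosen Lipschitz, and what happens in infinite dimension.
Our proof does not address the first question.
As for the second, it applies to the product space $\dR^\dN$; see Remark \ref{remark:infinite}.

\section{Proof of Theorem \ref{theorem:closed}}

Let $d(x,y) := \max_i |x_i-y_i|$, and write $d(x,A) := \inf_{a \in A} d(x,a)$.
The open ball $B(x,r)$ of this metric is a product of intervals.

We use the existence of partitions of unity (Munkres, 2000, Theorems 41.4 and 41.7):
for every open cover $(U_a)_{a \in I}$ of a metric space $X$ there are continuous functions $p_a : X \to [0,1]$
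such that $p_a$ vanishes outside $U_a$,
every point has a neighborhood on which all but finitely many $p_a$ vanish,
and $\sum_{a \in I} p_a = 1$.

\begin{definition}
Let $X$ be a metric space. A set-valued function $F : X \rightrightarrows \dR^n$ is \emph{admissible} if
its values are nonempty and monovex, and the set
\[ F^{-1}(a) := \{x \in X \colon a \in F(x)\} \]
is open for every $a \in \dR^n$.
\end{definition}

The next lemma says that an admissible function can be made as thin as we like in any one coordinate.

\begin{lemma}
\label{lemma:thin}
Let $F : X \rightrightarrows \dR^n$ be admissible, let $i$ be a coordinate, and let $\ep > 0$.
There is an admissible $G : X \rightrightarrows \dR^n$ such that, for every $x \in X$,
we have $G(x) \subseteq F(x)$ and $|a_i - b_i| \leq \ep$ for all $a,b \in G(x)$.
\end{lemma}

\begin{proof}
The sets $F^{-1}(a)$, $a \in \dR^n$, form an open cover of $X$.
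Let $(p_a)$ be a partition of unity for this cover, and set
\[ c(x) := \sum_{a} p_a(x)\, a_i, \qquad G(x) := \{ a \in F(x) \colon |a_i - c(x)| < \tfrac{\ep}{2} \}. \]
Only the admissibility of $G$ requires proof.
The sum is locally finite, so $c$ is continuous, and hence
$G^{-1}(a) = F^{-1}(a) \cap \{x \colon |a_i - c(x)| < \tfrac{\ep}{2}\}$ is open.
The set $G(x)$ is monovex by (P2).
Finally, $p_a(x) > 0$ only if $a \in F(x)$, so $c(x)$ is a convex combination of $i$-th coordinates of points of $F(x)$.
By (P1), some $b \in F(x)$ has $b_i = c(x)$. Thus $G(x)$ is nonempty.
\end{proof}

\bigskip

We use the lemma to prove the stronger form of the theorem (BSS, Proposition 3.8).

\begin{proposition}
\label{prop:retract}
If $A \subseteq \dR^n$ is nonempty, closed, and monovex,
then there is a continuous $h : \dR^n \to A$ with $h(x) = x$ for all $x \in A$.
\end{proposition}

Theorem \ref{theorem:closed} follows at once:
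for a fixed $x_0 \in A$, the map $(x,t) \mapsto h((1-t)x + tx_0)$ from $A \times [0,1]$ to $A$
is a homotopy from the identity to the constant $x_0$.

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:retract}]

\noindent\textbf{Step 1:} Construction of $h$.

On the open set $X := \dR^n \setminus A$ define
\[ F_0(x) := A \cap B\bigl(x,2d(x,A)\bigr). \]
This set is nonempty because $d(x,A) > 0$, and it is monovex by (P2).
The set $F_0^{-1}(a)$ is empty if $a \notin A$, and is the open set $\{x \in X \colon d(x,a) < 2d(x,A)\}$ if $a \in A$.
Hence $F_0$ is admissible.

For $k = 1,2,\ldots$, start from $F_{k-1}$ and apply Lemma \ref{lemma:thin} with $\ep = 1/k$ to the $n$ coordinates in turn.
This gives admissible functions $F_k$ with
\[ F_k(x) \subseteq F_{k-1}(x), \qquad \operatorname{diam} F_k(x) \leq 1/k, \qquad \forall x \in X. \]
By completeness, the closures of the sets $F_k(x)$, $k \geq 0$, have exactly one common point. Call it $h(x)$.
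Since $A$ is closed, $h(x) \in A$.
For $x \in A$ put $h(x) := x$.

\medskip
\noindent\textbf{Step 2:} The function $h$ is continuous at every $x \in X$.

Given $k \geq 1$, pick $a \in F_k(x)$.
The set $F_k^{-1}(a)$ is an open neighborhood of $x$.
For every $y$ in it, both $a$ and $h(y)$ lie in the closure of $F_k(y)$, so $d(h(y),a) \leq 1/k$.
This applies also to $y = x$, and therefore $d(h(y),h(x)) \leq 2/k$ on the whole neighborhood.

\medskip
\noindent\textbf{Step 3:} The function $h$ is continuous at every $x \in A$.

By the choice of $F_0$, we have $d(h(y),y) \leq 2d(y,A)$ for every $y \in \dR^n$. Hence
\[ d(h(y),h(x)) \leq d(h(y),y) + d(y,x) \leq 3d(y,x), \]
which completes the proof.
\end{proof}

\begin{remark}
\label{remark:infinite}
{\rm
Theorem \ref{theorem:closed} and Proposition \ref{prop:retract} also hold in $\dR^\dN$ with the product topology,
monovexity being defined in the same way.
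Use the complete metric $d(x,y) := \max_{i \geq 1} \min\{|x_i-y_i|,1/i\}$, whose open balls are again products of intervals.
The only other change is in Step 1: to obtain $\operatorname{diam} F_k(x) \leq 1/k$,
apply Lemma \ref{lemma:thin} to the coordinates $1,\ldots,k$.
}
\end{remark}

\end{document}
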